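\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\blacksquare$\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\PP}{\mathcal P}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\title{\bf Covariant $q$-differential operators on all quantum bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{4.6in}\small
ABSTRACT: We determine the covariant $q$-differential operators between holomorphically induced modules, scalar or vector-valued, over every irreducible quantum bounded symmetric domain, for all $q\in(0,1)$ and all real weights. An operator is covariant exactly when its symbol is fixed by one explicit braid. Averaging a solution of the Knizhnik--Zamolodchikov equations over a compact torus maps these symbols bijectively onto the classical ones. For scalar modules we list the operators; the list contains the powers of the $q$-wave operator of every tube domain. We also prove a $q$-analog of the Faraut--Kor\'anyi formula for all domains, and find all submodules and unitarizable simple subquotients of the scalar modules.
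\end{minipage}\end{center}

\begin{center}\begin{minipage}{4.6in}\small
\centerline{Table of contents}
1. Introduction

2. Quantum domains and their symmetries

3. $q$-Differential operators and braids

4. The covariance theorems

5. Holomorphic discrete series and its continuation

References
\end{minipage}\end{center}

\section{Introduction}

The model for our results is the unit disk. For real $\lambda$, the Lie algebra $\mathfrak{sl}_2$ acts on $\mathbb C[z]$ by fractional-linear changes of variable with the multiplier $(cz+d)^{-\lambda}$. Call this module $\PP_\lambda$. Its invariant form is read off from
\begin{equation}\label{binom}
(1-z\bar w)^{-\lambda}=\sum_{m\ge0}\frac{\lambda(\lambda+1)\cdots(\lambda+m-1)}{m!}(z\bar w)^m .
\end{equation}
The coefficients show that $\PP_\lambda$ is reducible only for $\lambda=1-l$, $l=1,2,\dots$. At these points Bol's lemma gives a morphism
\begin{equation}\label{bol}
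(d/dz)^l:\PP_{1-l}\to\PP_{1+l},
\end{equation}
whose kernel is the only proper nonzero submodule.

For a general bounded symmetric domain, the analog of (\ref{binom}) and the composition series are due to Faraut and Kor\'anyi \cite{FK}. On a tube domain the role of $d/dz$ passes to a determinant-type operator $\Box$; see \cite{Ar}. Covariant operators between vector-valued modules were studied by Boe and Collingwood \cite{BC} and by Boe, Enright and Shelton \cite{BES}, who give explicit lists for regular and semiregular integral infinitesimal character.

Quantum bounded symmetric domains were introduced by Sinel'shchikov and Vaksman \cite{SV,Va}. Shklyarov and Zhang \cite{SZ} proved $q$-analogs of (\ref{binom}) and (\ref{bol}) for scalar modules over the ball of square matrices, using a quantum Cauchy--Szeg\"o formula. Other explicit results also concern particular families. Kamita \cite{Kam} computed, case by case, the $b$-functions of the quantum determinants. Heckenberger and Kolb \cite{HK} studied the Bernstein--Gelfand--Gelfand operators and the de Rham complex. Jakobsen \cite{J2} treated first order operators and factorizations of the determinant for $U_q\mathfrak{su}_{n,n}$; he had earlier classified the unitarizable highest weight modules \cite{J1}. Bhattacharjee and Somberg \cite{BS} construct the powers of the determinant for $\mathfrak{sl}_4$, and propose the classification and the composition structure as further problems.

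In this paper the domain is arbitrary, the two exceptional ones included, and so are the source and the target of the operator. We prove the following.
\begin{itemize}
\item A $q$-differential operator is covariant if and only if its symbol is fixed by a cyclic braid, and the action of this braid is given by explicit eigenvalues. An integral transform identifies the covariant symbols with the classical ones (Theorem \ref{main}).
\item The covariant operators defined on a scalar module correspond to rectangular partitions, each at one value of $\lambda$ (Theorem \ref{scalar}). The main theorem of \cite{SZ} is the case of square matrices and rectangles of full height.
\item The Faraut--Kor\'anyi formula has a $q$-analog for every domain, and for every multiplicity-free vector-valued module (Theorem \ref{FKq}). For scalar modules we obtain all submodules and all unitarizable simple subquotients (Theorem \ref{series}, Corollary \ref{unit}).
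\end{itemize}

Two general principles already give part of one consequence of Theorem \ref{main}, namely that quantum and classical operators are equal in number. For generic $q$ this follows from a theorem of Drinfeld \cite{Dr}, which we use for one inequality. For integral weights it follows from Finkelberg's equivalence of categories $\mathcal O$ (\cite{Fi}; see the introduction of \cite{AM}). Neither principle supplies the covariance equations or the norms. Integral weights also miss basic cases, such as the wave operator of an odd-dimensional Lie ball. We do not consider roots of unity. When a symbol is not determined by its $\kk$-type, we give its linear equations and the number of their solutions, but not a closed expression.

Some of the tools are borrowed. The braided description of the raising operators in Section 3 follows ideas of Majid \cite{Ma} and Rosso \cite{Ro}. Its diagonal form is akin to the spectrum generating method of \cite{BOO}. Section 4 rests on the Drinfeld--Kohno theorem in the numerical form of Kazhdan and Lusztig \cite{KL,NT}. Systems of Knizhnik--Zamolodchikov (KZ) type on the torus, and recurrences for Fourier coefficients, occur in Dunkl's work on vector-valued Jack polynomials \cite{Du}. The key point here is that covariance of a symbol is exactly the condition for a KZ solution to glue over the whole torus.

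Section 2 fixes notation. Section 3 defines the operators and turns covariance into a statement about braids. The covariance theorems are stated and proved in Section 4. Section 5 deals with invariant forms and composition series.

\section{Quantum domains and their symmetries}

Throughout, $0<q<1$ unless stated otherwise, and all weights are real.

\subsection{Hermitian symmetric pairs}

Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$. Let $\alpha_0$ be a simple root with coefficient $1$ in the highest root. The coefficient of $\alpha_0$ defines a grading $\g=\p^-\oplus\kk\oplus\p^+$ with $\p^\pm$ abelian. Every irreducible bounded symmetric domain arises in this way. The root $\alpha_0$ is long, and we normalize the invariant form by $(\alpha_0,\alpha_0)=2$. Let $\varpi$ be the corresponding fundamental weight, and $\rho$, $\rho_\kk$ the half sums of the positive roots of $\g$ and $\kk$.

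Let $d$, $r$, $a$ be the dimension, the rank and the characteristic multiplicity of the domain. Thus $a=2,4,1,d-2,6,8$ for the Cartan types I--VI. Harish-Chandra's strongly orthogonal roots $\gamma_1=\alpha_0,\gamma_2,\dots,\gamma_r$ satisfy
\begin{equation}\label{roots}
(\gamma_i,\gamma_j)=2\delta_{ij},\qquad(\gamma_j,\varpi)=1,\qquad(\gamma_j,\rho)=1+(j-1)a .
\end{equation}
A \emph{partition} is a sequence of integers $\m=(m_1\ge\dots\ge m_r\ge0)$. We view it as the set of cells $(j,s)$ with $1\le s\le m_j$, and write $(l^j)$ for the rectangle with $j$ rows of length $l$. Put
$$\gamma_\m=\sum_jm_j\gamma_j,\qquad c(j,s)=s-1-(j-1)\frac a2,\qquad\kappa(\m)=\sum_{(j,s)\in\m}c(j,s).$$
We call $c(j,s)$ the \emph{content} of the cell. By (\ref{roots}),
\begin{equation}\label{casm}
|\rho-\lambda\varpi-\gamma_\m|^2-|\rho-\lambda\varpi|^2=2\lambda|\m|+4\kappa(\m).
\end{equation}

Schmid's theorem \cite{Sch} says that $S(\p^-)$ is the multiplicity-free sum of the simple $\kk$-modules with highest weights $-\gamma_\m$. One-dimensional summands of positive degree occur only for tube domains. In that case they correspond to $\m=(l^r)$, and $\gamma_1+\dots+\gamma_r=2\varpi$, $d/r=1+(r-1)a/2$.

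\subsection{The Hopf algebras $U_q\g$ and $U_q\kk$}

We use the conventions of \cite{Ja}, as does \cite{SZ}. The generator $K_i$ acts on vectors of weight $\nu$ by $q^{(\alpha_i,\nu)}$, we have $[E_0,F_0]=(K_0-K_0^{-1})/(q-q^{-1})$, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The Hopf subalgebra $U_q\kk$ is generated by all $K_i^{\pm1}$ and by $E_i,F_i$ with $i\ne0$. Adjoining $E_0$ gives $U_q(\kk+\p^+)$.

Call a weight $\Lambda$ \emph{admissible} if it is dominant integral on the roots $\alpha_i$, $i\neq0$. The real number $(\Lambda,\alpha_0)$ is arbitrary. Let $W_\Lambda$ be the simple $U_q\kk$-module with this highest weight. Direct sums of such modules carry the braiding
$$b_{X,Y}(x\otimes y)=q^{-(\mathrm{wt}\,x,\mathrm{wt}\,y)}\,\Theta(y\otimes x),$$
see \cite[Chapter 7]{Ja}. Here $\Theta-1$ is a sum of terms whose first leg lowers weights and whose second leg raises them. With $C(\nu)=(\nu,\nu+2\rho_\kk)$, the double braiding acts on a copy of $W_\mu$ in $W_\nu\otimes W_{\nu'}$ by
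\begin{equation}\label{double}
q^{C(\nu)+C(\nu')-C(\mu)} .
\end{equation}

\subsection{Holomorphically induced modules}

The space $V=\ad(U_q\kk)(F_0K_0)$ is a copy of $W_{-\alpha_0}$, the analog of $\p^-$. Let $A=\bigoplus_nA_n$ be the subalgebra of $U_q\g$ generated by $A_1=V$. It has no zero divisors, it has the character of $S(\p^-)$, and multiplication $A\otimes U_q(\kk+\p^+)\to U_q\g$ is bijective; see \cite{HK,Va}. Hence
$$A=\bigoplus_\m A_\m,\qquad A_\m\cong W_{-\gamma_\m}.$$
If $A_\m$ embeds in $V\otimes A_\bk$, then $\gamma_\m-\gamma_\bk$ is a root of $\p^+$. By (\ref{roots}), \emph{$\m$ is then obtained from $\bk$ by adding one cell}.

For admissible $\Lambda$, let $E_0$ act on $W_\Lambda$ by zero and put
$$M(\Lambda)=U_q\g\otimes_{U_q(\kk+\p^+)}W_\Lambda=\bigoplus_nM_n,\qquad M_n=A_n\otimes W_\Lambda .$$
As in the classical case, the Casimir operator shows that a nonzero morphism $M(\mu)\to M(\Lambda)$ forces $|\mu+\rho|=|\Lambda+\rho|$.

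Let $\PP(\Lambda)$ be the graded dual of $M(\Lambda)$, with $(\xi\phi)(x)=\phi(S(\xi)x)$. The graded dual of $A$ is the space $\mathbb C[\p^-]_q$ of polynomials on the quantum domain \cite{SV}, so $\PP(\Lambda)$ consists of $W_\Lambda^*$-valued polynomials. The \emph{scalar} modules are $\PP_\lambda=\PP(-\lambda\varpi)$, $\lambda\in\mathbb R$. For square matrices they are the modules $\PP_\lambda$ of \cite{SZ}.

\section{$q$-Differential operators and braids}

\subsection{Basic definitions}

A \emph{symbol of order $n$} is a morphism of $U_q\kk$-modules $\sigma:W_\mu\to A_n\otimes W_\Lambda$. It defines the $q$-differential operator with constant coefficients
$$D_\sigma:\PP(\Lambda)\to\PP(\mu),\qquad(D_\sigma\phi)(u\otimes w)=\phi(u\,\sigma(w)),\quad u\in A,\ w\in W_\mu .$$
This operator always commutes with $U_q\kk$ and with $F_0$. We call $\sigma$ and $D_\sigma$ \emph{covariant} if $D_\sigma$ commutes with all of $U_q\g$. By Frobenius reciprocity this means $E_0\sigma=0$, and every morphism $\PP(\Lambda)\to\PP(\mu)$ has the form $D_\sigma$. So the space of covariant symbols is
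$$\mathcal S_q(\mu,\Lambda)\cong\Hom_{U_q\g}(\PP(\Lambda),\PP(\mu)).$$
Its classical counterpart is denoted by $\mathcal S_1(\mu,\Lambda)$. The order $n=(\Lambda-\mu,\varpi)$ is determined by the weights. Order $0$ gives only scalars, so we assume $n\ge1$.

On a scalar module every symbol is a multiple of the inclusion of some $A_\m$. The corresponding operator is
$$D_\m:\PP_\lambda\to\PP(-\lambda\varpi-\gamma_\m).$$
For a tube domain, $A_{(1^r)}$ is spanned by one element $\det_q$. The \emph{$q$-wave operator} $\Box_q$ is the transpose of right multiplication by $\det_q$. Since $\det_q^{\,l}$ spans $A_{(l^r)}$, we have $D_{(l^r)}=\Box_q^{\,l}:\PP_\lambda\to\PP_{\lambda+2l}$.

\subsection{The action of $E_0$ as a braid}

Fix $\Lambda$ and write $M=M(\Lambda)$, $W=W_\Lambda$. Choose a weight basis $v_0=F_0K_0,v_1,\dots$ of $V$. The module $\ad(U_q\kk)E_0$ is dual to $V$. So it has a basis $v^0=(q^{-1}-q)E_0,v^1,\dots$ for which $\sum v_k\otimes v^k$ is invariant. Define morphisms of $U_q\kk$-modules
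$$\sff:V\otimes M\to M,\quad v\otimes x\mapsto vx;\qquad\se:M\to V\otimes M,\quad x\mapsto\sum_kv_k\otimes v^kx .$$
A $U_q\kk$-submodule is killed by $E_0$ if and only if it is killed by $\se$. Thus $\sigma$ is covariant if and only if $\se\sigma=0$.

\begin{lemma}\label{comm}
On $V\otimes M$ one has $\se\sff=(1\otimes\sff)(b_{V,V}\otimes1)(1\otimes\se)+1-b_{M,V}b_{V,M}$.
\end{lemma}
\begin{proof}
Let $\delta$ be the difference of the two sides, and let $\mathrm{pr}:V\otimes M\to M$ take the coefficient of $v_0$. For a weight vector $y$ of $V$ or $M$, the braiding sends $v_0\otimes y$ to $q^{(\alpha_0,\mathrm{wt}\,y)}y\otimes v_0$, because $v_0$ is a highest vector. Hence
$$\mathrm{pr}\,\delta(v_0\otimes x)=(q^{-1}-q)(E_0F_0K_0-q^{-2}F_0K_0E_0)x-(1-K_0^2)x=0 .$$
The map $\mathrm{pr}$ commutes with the $F_i$, $i\neq 0$, and these generate $V\otimes M$ from $v_0\otimes M$. So $\mathrm{pr}\,\delta=0$. A nonzero highest vector of the $U_q\kk$-module $V\otimes M$ has a nonzero coefficient of $v_0$. Therefore the submodule $\operatorname{Im}\delta$ is zero.
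\end{proof}

On $V^{\otimes n}\otimes W$, let $T_i$ for $i<n$ be the braiding of the factors $i$ and $i+1$. Let $T_n=b_{W,V}b_{V,W}$ act on the last two factors. Put
$$R=T_1T_2\cdots T_n,\qquad J_k=T_k\cdots T_{n-1}T_nT_{n-1}\cdots T_k,\qquad\Sigma_n=\sum_{s\in S_n}T_s ,$$
where $T_s$ is the product of the $T_i$ along a reduced word for $s$. The operator $J_k$ is the double braiding of the $k$-th factor with everything to its right. The braid relations give
\begin{equation}\label{shift}
RT_i=T_{i+1}R\qquad(i\le n-2),
\end{equation}
\begin{equation}\label{cosets}
\Sigma_n=(1\otimes\Sigma_{n-1})\sum_{k=1}^nT_1\cdots T_{k-1}=(\Sigma_{n-1}\otimes1)\sum_{k=1}^nT_{n-1}\cdots T_k .
\end{equation}

\begin{proposition}\label{rot}
The kernel of the multiplication map $V^{\otimes n}\to A_n$ equals $\ker\Sigma_n$. Identify $A_n$ with $\operatorname{Im}\Sigma_n$ by sending the product of $y\in V^{\otimes n}$ to $\Sigma_ny$. Then $\se:M_n\to V\otimes M_{n-1}$ is the restriction of $1-R$.
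\end{proposition}
\begin{proof}
Let $\sff_n:V^{\otimes n}\otimes W\to M_n$ be multiplication. Lemma \ref{comm} and induction give
\begin{align*}
\se\sff_n&=(1\otimes\sff_{n-1})\sum_{k=1}^nT_1\cdots T_{k-1}(1-J_k)\\
&=(1\otimes\sff_{n-1})\Bigl(\sum_{k=1}^nT_1\cdots T_{k-1}-R\sum_{k=1}^nT_{n-1}\cdots T_k\Bigr).
\end{align*}
Assume the first assertion for $n-1$, so that $\sff_{n-1}$ is identified with $\Sigma_{n-1}$. Then (\ref{shift}) and (\ref{cosets}) yield
\begin{equation}\label{efn}
\se\sff_n=(1-R)\Sigma_n .
\end{equation}

It remains to compare the kernels. Take $\Lambda=-\lambda\varpi$, so that $T_n=q^{-2\lambda}$. If $y$ has product zero, then (\ref{efn}) gives $(1-q^{-2\lambda}T_1\cdots T_{n-1})\Sigma_ny=0$ for all $\lambda$, whence $\Sigma_ny=0$. Conversely, suppose that the image of $\ker\Sigma_n$ in $A_n$ contains some $A_\m$. By (\ref{efn}), $D_\m$ is then covariant for every $\lambda$. But the Casimir condition and (\ref{casm}) allow only one value of $\lambda$.
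\end{proof}

From now on we regard $M_n$ as a subspace of $V^{\otimes n}\otimes W$. By (\ref{cosets}) it lies in $V\otimes M_{n-1}$. We denote this inclusion by $\partial:M_n\to V\otimes M_{n-1}$. It is the braided gradient, and it does not depend on $(\Lambda,\alpha_0)$.

\subsection{Eigenvalues}

Let $M[\m,\mu]$ be the $W_\mu$-isotypic part of $A_\m\otimes W_\Lambda$, and put
\begin{equation}\label{h}
h(\m,\mu)=\tfrac12\bigl(|\mu+\rho|^2-|\Lambda+\rho|^2\bigr)-\kappa(\m).
\end{equation}
For $y\in V\otimes M$, write $y_{\bk,\nu}$ for its component in $V\otimes M[\bk,\nu]$.

\begin{proposition}\label{eig}
For $x\in M[\m,\mu]$,
$$(\se x)_{\bk,\nu}=\bigl(1-q^{2h(\bk,\nu)-2h(\m,\mu)}\bigr)(\partial x)_{\bk,\nu}.$$
\end{proposition}
\begin{proof}
The operators $J_k$ commute. Their product $\Phi_n=J_1\cdots J_n$ is the full twist. By (\ref{double}) it acts on the $W_\mu$-isotypic part of $V^{\otimes n}\otimes W$ by
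$$q^{C(\Lambda)+nC(-\alpha_0)-C(\mu)}=q^{|\Lambda+\rho|^2-|\mu+\rho|^2}.$$
The equality holds because $\rho-\rho_\kk$ is a multiple of $\varpi$ and $|\rho-\alpha_0|=|\rho|$.

Let $Z_n=T_{s_0}$ be the half twist, where $s_0$ is the longest element of $S_n$. It commutes with $\Sigma_n$, so it acts on each $A_\m\subset A_n$ by a scalar. Its square is the operator $\Phi_n$ for $\Lambda=0$. By (\ref{casm}) the scalar is $\pm q^{-2\kappa(\m)}$. Now $Z_n$ and $\Sigma_n$ depend continuously on $q\in(0,1]$, the rank of $\Sigma_n$ is constant, and $Z_n=1$ on $\operatorname{Im}\Sigma_n$ at $q=1$. Hence all the signs are $+$. So $H_n=\Phi_nZ_n^{-1}$ acts on $M[\m,\mu]$ by $q^{-2h(\m,\mu)}$.

Finally,
$$\Phi_n=(1\otimes\Phi_{n-1})\,R\,T_{n-1}\cdots T_1,\qquad Z_n=(Z_{n-1}\otimes1)\,T_{n-1}\cdots T_1 .$$
Together with (\ref{shift}) this gives $H_n=(1\otimes H_{n-1})R$. Substitute $R=(1\otimes H_{n-1})^{-1}H_n$ in Proposition \ref{rot}.
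\end{proof}

For $\Lambda=-\lambda\varpi$, formula (\ref{casm}) gives $h=\lambda|\m|+\kappa(\m)$ on $A_\m$. Thus, if $x\in A_\m$ and $\bk$ is $\m$ with the cell $(j,s)$ removed,
\begin{equation}\label{escalar}
(\se x)_\bk=\bigl(1-q^{-2(\lambda+c(j,s))}\bigr)(\partial x)_\bk .
\end{equation}
There are no other components.

\section{The covariance theorems}

\subsection{Formulation}

For a symbol $\sigma$, let $\sigma_\m$ be its component with values in $A_\m\otimes W_\Lambda$. In subsection \ref{torus} we attach to each covariant symbol $\sigma$ a bounded solution $\psi_\sigma$ of the KZ equations on the torus $\mathbb T^n$.

\begin{theorem}\label{main}
Consider any irreducible bounded symmetric domain, any $q\in(0,1)$ and any admissible weights $\Lambda,\mu$.

{\rm(i)} A symbol $\sigma:W_\mu\to A_n\otimes W_\Lambda$ is covariant if and only if $R\sigma=\sigma$. Equivalently, for all $\bk$ and $\nu$,
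$$\sum_\m\bigl(1-q^{2h(\bk,\nu)-2h(\m,\mu)}\bigr)(\partial\sigma_\m)_{\bk,\nu}=0 .$$

{\rm(ii)} The map $\sigma\mapsto\int_{\mathbb T^n}\psi_\sigma$ is an isomorphism $\mathcal S_q(\mu,\Lambda)\to\mathcal S_1(\mu,\Lambda)$.
\end{theorem}

In particular, if $W_\mu$ occurs only once in $A\otimes W_\Lambda$, then there is just one operator $D_\sigma$ up to a factor, and it is covariant exactly when its classical counterpart is.

\begin{theorem}\label{scalar}
Let $\m\neq0$. The operator $D_\m$ is covariant on $\PP_\lambda$ if and only if
$$\m=(l^j)\quad\text{and}\quad\lambda=1-l+(j-1)\frac a2\qquad\text{for some }1\le j\le r,\ l\ge1 .$$
In particular, for every tube domain and every $l\ge1$,
$$\Box_q^{\,l}:\PP_{d/r-l}\to\PP_{d/r+l}$$
is a morphism of $U_q\g$-modules. Up to factors these are the only nonzero morphisms between different scalar modules. For a domain not of tube type there are none.
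\end{theorem}

For $r\times r$ matrices $d/r=r$, and we recover \cite[Theorem 4.1]{SZ}. Part (i) of Theorem \ref{main} is contained in Propositions \ref{rot} and \ref{eig}. The next three subsections prepare the proof of (ii).

\subsection{Classical symbols}

Let $W^1_\Lambda$ be the simple $\kk$-module of highest weight $\Lambda$, and put
$$\mathcal H=\Hom_\kk\bigl(W^1_\mu,(\p^-)^{\otimes n}\otimes W^1_\Lambda\bigr).$$
Let $\Omega=\sum x_t\otimes x_t$, where $x_t$ is an orthonormal basis of $\kk$. Write $\Omega_{ij}$ for its action on the factors $i,j\le n$, and $\Omega_{iW}$ for its action on the $i$-th factor and $W^1_\Lambda$. The weights are real, so these operators are Hermitian for the inner product on $\mathcal H$ coming from the compact form of $\kk$. Let $P_s$, $s\in S_n$, permute the first $n$ factors, and let $P_{ij}$ correspond to the transposition $s_{ij}$.

\begin{lemma}\label{classical}
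One has $\Omega_{ij}P_{ij}=P_{ij}\Omega_{ij}=\Omega_{ij}$. The space $\mathcal S_1(\mu,\Lambda)$ consists of the $S_n$-invariant $x\in\mathcal H$ such that
\begin{equation}\label{cl}
\Bigl(\Omega_{1W}+\frac12\sum_{j>1}\Omega_{1j}\Bigr)x=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $y_k$ and $y^k$ be dual bases of $\p^-$ and $\p^+$. Invariance of the form gives, for $y\in\p^-$,
$$\sum_ky_k\otimes[y^k,y]=-\sum_t[x_t,y]\otimes x_t .$$
So $\Omega(y\otimes y')=-\sum y_k\otimes[[y^k,y],y']$. This is symmetric in $y,y'$ because $\p^-$ is abelian. As $\Omega_{ij}$ commutes with $P_{ij}$, the first assertion follows.

Now commute $y^k$ through a monomial of degree $n$ in the classical induced module. One gets $n$ terms with a single commutator and $\binom n2$ terms with a double one. By the last display, on a symmetric tensor $x$ the map $\sum y_k\otimes y^k$ equals $-n$ times the left-hand side of (\ref{cl}).
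\end{proof}

\subsection{The KZ equations on a torus}\label{torus}

Let $\hbar$ be the \emph{purely imaginary} number with $e^{\pi i\hbar}=q^{-1}$. Consider $\mathcal H$-valued solutions of
\begin{equation}\label{KZ}
z_i\frac{\partial\psi}{\partial z_i}=\hbar\Bigl(\Omega_{iW}+\sum_{j\ne i}\frac{z_i}{z_i-z_j}\Omega_{ij}\Bigr)\psi,\qquad i=1,\dots,n .
\end{equation}
These are the KZ equations for $n+1$ points, the last of which is at $0$. They are $S_n$-equivariant, so they define a flat bundle over the space of $n$-element subsets of $\mathbb C\setminus\{0\}$. Take a base point $z_1>\dots>z_n>0$.

\begin{theorem}[Drinfeld--Kohno; Kazhdan--Lusztig \cite{KL,NT}]\label{DK}
There is a linear isomorphism from $\Hom_{U_q\kk}(W_\mu,V^{\otimes n}\otimes W_\Lambda)$ onto the fibre at the base point with the following properties. For $i<n$, $T_i$ becomes the parallel transport along the counterclockwise half-turn exchanging $z_i$ and $z_{i+1}$. The operator $T_n$ becomes the transport along the counterclockwise turn of $z_n$ around $0$.
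\end{theorem}

This is the braid group form (cf.\ \cite[Chapter XIX]{Kas}) of the equivalence between the Drinfeld category and the category of finite-dimensional modules over the quantum group. That equivalence holds for every imaginary $\hbar$ \cite{NT}. We apply it to each simple ideal of $\kk$; the centre of $\kk$ contributes the same scalar factors to both sides. We fix such an isomorphism.

On the torus write $z_j=e^{i\theta_j}$. Let $\mathbb T^n_{\rm reg}$ be the complement of the diagonals $z_i=z_j$.

\begin{lemma}\label{glue}
A covariant symbol $\sigma$ determines, linearly and injectively, a solution $\psi=\psi_\sigma$ of {\rm(\ref{KZ})} on $\mathbb T^n_{\rm reg}$ with the following properties.

{\rm(a)} $\psi(sz)=P_s\psi(z)$ for $s\in S_n$.

{\rm(b)} $\psi$ is bounded.

{\rm(c)} Let $\theta_i-\theta_j\to0$, with $\theta_i+\theta_j$ and the other angles fixed. If the limit point lies on only one diagonal, then $(1-P_{ij})\psi\to0$.
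\end{lemma}
\begin{proof}
(a) Take the base point $z_k=e^{\varepsilon(n-k)}$ with $\varepsilon$ small. Move it to the unit circle along $z_k=\exp(\varepsilon(n-k)e^{-i\varphi})$, $0\le\varphi\le\pi/2$. It arrives in the convex set
$$\mathcal A=\{\theta_1<\dots<\theta_n<\theta_1+2\pi\}.$$
For $i<n$, the braid $T_i$ is still the half-turn of the neighbours $z_i,z_{i+1}$.

Consider the loop $R=T_1\cdots T_n$ in the plane of $\log z$, before the base point is moved. The last point rises by $2\pi i$ and then passes below the translates $\log z_k+2\pi i$ of all the other points. So it can be kept in the strip between the two rows of points. After the rows have been turned through a right angle, this path is homotopic to a vertical segment. Thus $R$ is the loop along which the last point runs counterclockwise on the unit circle until it is just behind the first.

The space of $n$-element subsets of the circle is the quotient of $\mathcal A$ by the free action of $\mathbb Z$ generated by
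$$(\theta_1,\dots,\theta_n)\mapsto(\theta_2,\dots,\theta_n,\theta_1+2\pi).$$
Its fundamental group is generated by the loop just described. Since $R\sigma=\sigma$, the vector $\sigma$ extends to a horizontal section over this space. Such a section is the same as a solution on $\mathbb T^n_{\rm reg}$ satisfying (a).

(b) On the torus,
$$d\log(z_j-z_k)=d\log|z_j-z_k|+\tfrac i2(d\theta_j+d\theta_k).$$
Each $\hbar\Omega_{jk}$ is skew-Hermitian. So the singular part of the connection does not change $\|\psi\|$, and $\log\|\psi\|$ has bounded gradient on $\mathcal A$ if $\psi\neq0$. Up to permutations, a bounded part of $\mathcal A$ covers $\mathbb T^n_{\rm reg}$. This proves (b).

(c) By (a) and cyclic relabelling, it suffices to treat a wall $\theta_i=\theta_{i+1}$ of $\mathcal A$ with $i<n$. Put $x=\theta_{i+1}-\theta_i$ and $P=P_{i,i+1}$. The symmetrizer $\Sigma_n$ is divisible on the left by $1+T_i$. Therefore $\psi=\phi+T_i\phi$ for some solution $\phi$ on $\mathcal A$, that is,
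$$\psi(x)=\phi(x)+P\widetilde\phi(-x).$$
Here $\widetilde\phi$ is the continuation of $\phi$ along a half-circle from $x$ to $-x$. In the variable $x$ the equation reads
$$\phi'=\bigl(\hbar\Omega_{i,i+1}/x+B(x)\bigr)\phi,$$
with $B$ holomorphic near $0$. As in (b), $\phi$ is bounded for small $x>0$. By Gronwall's inequality it is uniformly bounded on the half-circles. Lemma \ref{classical} gives $(1-P)\Omega_{i,i+1}=0$, so $(1-P)\phi'$ is bounded there as well. Hence
$$(1-P)\psi(x)=(1-P)\bigl(\phi(x)-\widetilde\phi(-x)\bigr)=O(x).$$
\end{proof}

\subsection{Fourier coefficients}

For $p\in\mathbb Z^n$ put $\widehat\psi(p)=\int_{\mathbb T^n}z^p\psi$, using the normalized Haar measure.

\begin{lemma}\label{fourier}
Let $\psi$ be a solution of {\rm(\ref{KZ})} with properties {\rm(a)--(c)}. Then $\widehat\psi(0)\in\mathcal S_1(\mu,\Lambda)$. If $\widehat\psi(0)=0$, then $\psi=0$.
\end{lemma}
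\begin{proof}
Let $\mathbb T_\varepsilon$ be the set where all $|z_j-z_k|>\varepsilon$. It is $S_n$-invariant. Integrate $z_i\partial(z^p\psi)/\partial z_i$ over $\mathbb T_\varepsilon$ by the divergence theorem. Only the faces $|z_i-z_j|=\varepsilon$ contribute. For each $j$ there are two of them; they have opposite normals and are exchanged by $s_{ij}$. By (a), together they give a constant times the integral of
$$(z^p-z^{s_{ij}p}P_{ij})\psi$$
over one face. By (b), (c) and dominated convergence, this tends to $0$ with $\varepsilon$.

Now compute the same integral from (\ref{KZ}). By (a) and Lemma \ref{classical}, $\Omega_{ij}\psi$ is invariant under $z\mapsto s_{ij}z$. So in the $j$-th singular term we may replace $z_iz^p/(z_i-z_j)$ by its symmetrization $\frac12Q_{ij}$, where
$$Q_{ij}=\frac{z_iz^p-z_jz^{s_{ij}p}}{z_i-z_j}$$
is a Laurent polynomial. Letting $\varepsilon\to0$, we obtain
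\begin{equation}\label{weak}
(p_i+\hbar\Omega_{iW})\widehat\psi(p)+\frac\hbar2\sum_{j\ne i}\Omega_{ij}\int_{\mathbb T^n}Q_{ij}\psi=0 .
\end{equation}
Modulo monomials $z^{p'}$ of smaller Euclidean norm $|p'|<|p|$, the polynomial $Q_{ij}$ equals
$$z^p+z^{s_{ij}p}\ \text{ if }p_i>p_j,\qquad z^p\ \text{ if }p_i=p_j,\qquad0\ \text{ if }p_i<p_j .$$
Also $\Omega_{ij}\widehat\psi(s_{ij}p)=\Omega_{ij}\widehat\psi(p)$. So (\ref{weak}) expresses $(p_i+\hbar X)\widehat\psi(p)$ linearly through the $\widehat\psi(p')$ with $|p'|<|p|$, where
$$X=\Omega_{iW}+\frac12\sum_{j\ne i,\ p_j=p_i}\Omega_{ij}+\sum_{p_j<p_i}\Omega_{ij}.$$

For $p=0$ and $i=1$ this is equation (\ref{cl}) for $\widehat\psi(0)$, which is $S_n$-invariant by (a). This proves the first assertion.

For $p\ne0$ choose $i$ with $p_i\ne0$. The operator $X$ is Hermitian and $\hbar$ is imaginary, so $p_i+\hbar X$ is invertible. If $\widehat\psi(0)=0$, induction on $|p|^2$ shows that all Fourier coefficients vanish. Hence $\psi=0$.
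\end{proof}

For the disk and $\lambda=1-n$, the function $\psi$ is a multiple of $\prod_{i<j}|z_i-z_j|^{2\hbar}$. Lemma \ref{fourier} then reduces to the nonvanishing of Dyson's integral $\Gamma(1+n\hbar)/\Gamma(1+\hbar)^n$.

\subsection{Proof of the covariance theorems}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemmas \ref{glue} and \ref{fourier}, the map $\sigma\mapsto\widehat\psi_\sigma(0)$ embeds $\mathcal S_q(\mu,\Lambda)$ in $\mathcal S_1(\mu,\Lambda)$. It remains to show that $\dim\mathcal S_q\ge\dim\mathcal S_1$.

Write $q=e^t$ and let $t$ run over $\mathbb R$. Each weight space of $M(\Lambda)$ is the quotient of a fixed space of words in the $F_i$ by the Serre relations and the relations $F_i^{\langle\Lambda,\alpha_i^\vee\rangle+1}\cdot1=0$, $i\ne0$. The relations are analytic in $t$, and the dimension of the quotient is constant. So the weight spaces form analytic vector bundles over $\mathbb R$, and the $E_i$ are analytic bundle maps.

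The space $\mathcal S_q(\mu,\Lambda)$ is the common kernel of all the $E_i$ in weight $\mu$. Its dimension at any $t$ is at least the generic dimension. The latter can be computed over $\mathbb C((t))$, in the formal completion of the family at $t=0$.

By Drinfeld \cite[Section 4]{Dr}, the $t$-adic quantum enveloping algebra is isomorphic, as an algebra, to $U\g[[t]]$, by a map that is the identity modulo $t$ and on the Cartan subalgebra. Let $M^1$ be the classical induced module. The isomorphism makes $\bigoplus_\nu M^1_\nu[[t]]$ a module over the quantum algebra. Its highest vector satisfies the defining relations of $M(\Lambda)$, for weight reasons. It generates the module, since it does so modulo $t$. Comparing ranks, we see that this module is the formal completion of our family.

A classical singular vector is killed by every element of $U\g$ of weight $\alpha_i$, and hence by the image of the quantum generator $E_i$. So the generic dimension is at least $\dim\mathcal S_1(\mu,\Lambda)$.
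\end{proof}

For the scalar case we need some notation. Fix $\lambda$, and call a cell \emph{critical} if its content is $-\lambda$. Each row contains at most one critical cell. List them as $(j_1,l_1),\dots,(j_N,l_N)$ with $j_1<\dots<j_N$; then $l_1<\dots<l_N$. Put $\br_0=0$ and $\br_p=(l_p^{\,j_p})$. The \emph{$p$-th layer} is the set of partitions containing exactly $p$ critical cells. Its smallest element is $\br_p$.

\medskip
\begin{proof}[Proof of Theorem \ref{scalar}]
A rectangle $(l^j)$ has only one removable cell, namely $(j,l)$, and $\partial$ is injective. By (\ref{escalar}), $D_{(l^j)}$ is covariant if and only if $\lambda=-c(j,l)$.

Conversely, let $D_\m$ be covariant. By Theorem \ref{main}(ii) its classical counterpart is covariant too. So $\m$ is the highest $\kk$-type of a composition factor of the classical induced module. By \cite[Section 5]{FK}, each of these composition factors is the sum of the $\kk$-types in one layer. Hence $\m=\br_p$ for some $p$, and $\m$ is a rectangle.

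The remaining assertions follow from the description of the one-dimensional $A_\m$ in subsection 2.1.
\end{proof}

\section{Holomorphic discrete series and its continuation}

\subsection{Invariant forms}

The real form of $U_q\g$ attached to the domain is given by $K_i^*=K_i$ and
$$E_0^*=-K_0F_0,\quad F_0^*=-E_0K_0^{-1},\qquad E_i^*=K_iF_i,\quad F_i^*=E_iK_i^{-1}\quad(i\ne0).$$
A Hermitian form is \emph{invariant} if $\langle\xi x,y\rangle=\langle x,\xi^*y\rangle$. A module is \emph{unitarizable} if it has a positive definite invariant form.

Fix $U_q\kk$-invariant inner products on $V$ and $W_\Lambda$, with $\|v_0\|=1$, and give tensor products the product forms. The inner product of $W_\Lambda$ extends uniquely to an invariant form $\langle\,,\rangle_\Lambda$ on $M=M(\Lambda)$. Put $\eta=q^3/(1-q^2)$. Then $v_0^*=-\eta v^0$, and so
\begin{equation}\label{adj}
\langle\sff y,x\rangle_\Lambda=-\eta\,\langle y,\se x\rangle_\Lambda,\qquad y\in V\otimes M,\ x\in M .
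\end{equation}
Indeed, both sides are $U_q\kk$-invariant, and they agree for $y$ in the generating subspace $v_0\otimes M$. Iterating (\ref{adj}) and using Proposition \ref{rot}, we get for every $\Lambda$
\begin{equation}\label{gram}
\langle\sff_ny,\sff_ny'\rangle_\Lambda=(-\eta)^n\bigl\langle y,(1-R_n)\cdots(1-R_1)\Sigma_ny'\bigr\rangle,\qquad R_k=T_k\cdots T_n .
\end{equation}

Define a reference form on $M$, with different degrees orthogonal, by
$$\langle\sff_ny,\sff_ny'\rangle_0=\eta^n\langle y,\Sigma_ny'\rangle .$$
It is $U_q\kk$-invariant, and by (\ref{cosets}) the adjoint of $\sff$ with respect to it is $\eta\partial$.

This form is positive definite. To see it, take $\Lambda=-\lambda\varpi$ with $\lambda$ a negative integer. The form $(-1)^n\langle\,,\rangle_\Lambda$ on $M_n$ is then semidefinite, being pulled back from the inner product of a finite-dimensional module over the compact real form. As $\lambda\to-\infty$ we have $T_n=q^{-2\lambda}\to0$, so (\ref{gram}) gives $\Sigma_n\ge0$. Definiteness follows from Proposition \ref{rot}.

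A nondegenerate invariant form on a module $X$ gives one on its graded dual, by
\begin{equation}\label{dual}
\bigl(\langle\cdot,x\rangle,\langle\cdot,y\rangle\bigr)=\langle K_{2\rho}^{-1}y,x\rangle .
\end{equation}
Invariance follows from $S^2(\xi)=K_{2\rho}^{-1}\xi K_{2\rho}$. In particular, $X$ and its dual are unitarizable simultaneously.

\subsection{The Faraut--Kor\'anyi formula}

Identify $\PP_\lambda$ with $\mathbb C[\p^-]_q$ by sending $\phi$ to the functional $u\mapsto q^{\lambda\deg u}\phi(u\otimes1)$. This is the normalization of \cite{SZ}. Let $\mathbb C[\p^-]_q^\m$ be the component dual to $A_\m$, and put
$$(q^{2\lambda})_\m=\prod_{j=1}^r\bigl(q^{2\lambda-(j-1)a};q^2\bigr)_{m_j}=\prod_{(j,s)\in\m}\bigl(1-q^{2(\lambda+c(j,s))}\bigr).$$

\begin{theorem}\label{FKq}
{\rm(i)} Suppose that $M(\Lambda)$ is multiplicity-free over $U_q\kk$. Write $h(\mu)$ for the number {\rm(\ref{h})} attached to its summand $W_\mu$. Choose any chain $\Lambda=\mu_0,\dots,\mu_n=\mu$ with $W_{\mu_i}\subset V\cdot W_{\mu_{i-1}}$. Then on $W_\mu$
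$$\langle\,,\rangle_\Lambda=\prod_{i=1}^n\bigl(q^{2h(\mu_{i-1})-2h(\mu_i)}-1\bigr)\cdot\langle\,,\rangle_0 .$$

{\rm(ii)} For $\lambda>(r-1)a/2$ the module $\PP_\lambda$ has an invariant inner product $(\,,)_\lambda$ with $(1,1)_\lambda=1$. There is an inner product $(\,,)_F$ on $\mathbb C[\p^-]_q$, independent of $\lambda$, such that
$$(\phi_1,\phi_2)_F=\frac{(q^{2\lambda})_\m}{(1-q^2)^{|\m|}}\,(\phi_1,\phi_2)_\lambda,\qquad\phi_1,\phi_2\in\mathbb C[\p^-]_q^\m .$$
\end{theorem}
\begin{proof}
(i) Chains exist because $M_n=V\cdot M_{n-1}$. Different summands are orthogonal for both forms. By Schur's lemma, $\langle\,,\rangle_\Lambda=g(\mu)\langle\,,\rangle_0$ on $W_\mu$, and $g(\Lambda)=1$. Let $0\neq x\in W_\mu$ and $x=\sff y$ with $y\in V\otimes W_\nu$. By (\ref{adj}) and Proposition \ref{eig},
\begin{align*}
\langle x,x\rangle_\Lambda=-\eta\langle y,\se x\rangle_\Lambda
&=g(\nu)\bigl(q^{2h(\nu)-2h(\mu)}-1\bigr)\,\eta\langle y,\partial x\rangle_0\\
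&=g(\nu)\bigl(q^{2h(\nu)-2h(\mu)}-1\bigr)\langle x,x\rangle_0 .
\end{align*}
Now use induction along the chain.

(ii) In the scalar case a chain adds the cells of $\m$ one at a time. So (i) gives, on $A_\m$,
\begin{equation}\label{g}
g(\m)=\prod_{(j,s)\in\m}\bigl(q^{-2(\lambda+c(j,s))}-1\bigr)=q^{-2\lambda|\m|-2\kappa(\m)}(q^{2\lambda})_\m .
\end{equation}
This is positive for $\lambda>(r-1)a/2$. Pass to the dual by (\ref{dual}). The factor $q^{-2\lambda|\m|}$ is absorbed by our identification of $\PP_\lambda$ with $\mathbb C[\p^-]_q$. The operator $K_{2\rho}$ depends on $\lambda$ only through a scalar, which the normalization removes. Hence $(q^{2\lambda})_\m(\,,)_\lambda$ does not depend on $\lambda$.
\end{proof}

For square matrices, part (ii) is \cite[Proposition 5.2]{SZ} and $(\,,)_F$ is the $q$-Fock inner product used there. Classical formulas of the kind (i) were obtained by Nakahama \cite{Na}.

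\subsection{Consequences of covariance}

We keep the notation $\br_0,\dots,\br_N$ of subsection 4.5.

\begin{theorem}\label{series}
The submodules of $\PP_\lambda$ are exactly the terms of the chain
$$0\subset\ker D_{\br_1}\subset\dots\subset\ker D_{\br_N}\subset\PP_\lambda ,\qquad\ker D_{\br_p}=\bigoplus_{\m\not\supset\br_p}\mathbb C[\p^-]_q^\m .$$
In particular, $\PP_\lambda$ is simple unless $\lambda=1-l+(j-1)a/2$ for some $1\le j\le r$ and $l\ge1$.
\end{theorem}
\begin{proof}
Write $\bk\to\m$ if $\partial A_\m$ has a nonzero component in $V\otimes A_\bk$. Since $\sff$ and $\eta\partial$ are adjoint, this is equivalent to $A_\m\subset V\cdot A_\bk$. Each arrow adds one cell; call the arrow critical if that cell is critical.

Every submodule of $M=M(-\lambda\varpi)$ is a sum of some $A_\m$. By (\ref{escalar}), such a sum is a submodule if and only if its set of partitions is closed under moving forwards along all arrows and backwards along the non-critical ones. Hence $M^{(p)}=\bigoplus_{\m\supset\br_p}A_\m$ is a submodule.

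If $\m$ is not one of the $\br_p$, then $\se A_\m\ne0$ by Theorem \ref{scalar}. So a non-critical arrow ends at $\m$. Repeating this, we join each partition in the $p$-th layer to $\br_p$ by non-critical arrows. Thus a submodule that meets a layer contains all of it. Since $\partial$ is injective, an arrow ends at $\br_{p+1}$. It starts at $\br_{p+1}$ with its corner removed, which lies in the $p$-th layer. Thus a submodule containing one layer contains all the later ones.

So the $M^{(p)}$ are the only nonzero submodules, and $M^{(p)}$ is generated by $A_{\br_p}$. For $p\geq1$ its annihilator in $\PP_\lambda$ is $\ker D_{\br_p}$.
\end{proof}

\begin{corollary}\label{unit}
The simple subquotient of $\PP_\lambda$ belonging to the $p$-th layer is unitarizable if and only if
$$\prod_{(j,s)\in\m,\ c(j,s)\ne-\lambda}\bigl(\lambda+c(j,s)\bigr)$$
has the same sign for all $\m$ in that layer. This condition does not involve $q$. In particular:

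{\rm(i)} The smallest nonzero submodule of $\PP_\lambda$ is unitarizable if and only if $\lambda$ lies in the Wallach set
$$\{0,\tfrac a2,\dots,(r-1)\tfrac a2\}\cup\bigl((r-1)\tfrac a2,\infty\bigr).$$

{\rm(ii)} For every domain and $\lambda=1-l+(r-1)a/2$, $l\geq1$, the quotient $\PP_\lambda/\ker D_{(l^r)}$ is unitarizable. For a tube domain, $\Box_q^{\,l}$ maps it isomorphically onto $\PP_{d/r+l}$.
\end{corollary}
\begin{proof}
By (\ref{g}), the limit of $(\lambda'-\lambda)^{-p}\langle\,,\rangle_{-\lambda'\varpi}$ as $\lambda'\to\lambda$ exists on $M^{(p)}$. It is an invariant form with radical $M^{(p+1)}$, where $M^{(N+1)}=0$. Its sign on $A_\m$ is the sign of the displayed product. An invariant form on a simple highest weight module is unique up to a factor, so the criterion follows from (\ref{dual}).

(i) If $\lambda$ is in the Wallach set, all factors that occur in layer $0$ are positive. Otherwise take the least $j$ with $\lambda<(j-1)a/2$. The partition $(1^j)$ lies in layer $0$ and gives a negative product. This case is also covered by Jakobsen's classification \cite{J1}.

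(ii) Every cell of content at most $c(r,l)=-\lambda$ lies in $(l^r)$. So the sign is constant on the last layer. Finally, $\Box_q^{\,l}$ is surjective because $A$ has no zero divisors.
\end{proof}

\end{document}
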